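\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Limits of monostable polytopes]{The limits of monostable polytopes via trees of local truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous convex polytope is monostable if it can rest stably on only one facet. In 1969 Conway and Guy asked which convex bodies can be uniformly approximated by such polytopes. Earlier work showed that in three dimensions the ball and all smooth, nondegenerate monostable bodies can. Here we answer the question completely, in every dimension $d\ge3$ and with no regularity assumption. A body can be so approximated if and only if the height of its center of mass, as a function of the vertical direction, has connected sublevel sets. We also describe the limits of polytopes with any prescribed number of stable facets. Finally, we find the order of the least number of facets of a monostable polytope within distance $\eps$ of the unit ball. It is $\eps^{-1}\log^2(1/\eps)$ for $d=3$ and $\eps^{-(d-1)/2}$ for $d\ge4$.
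\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A homogeneous convex polytope rests stably on a facet if the perpendicular from its center of mass meets that facet in an interior point. The nearest facet always has this property, and the polytope is called \emph{monostable} if no other facet does. No polygon or tetrahedron is monostable, but Conway and Guy \cite{CG} exhibited a monostable polyhedron with 19 faces. Bezdek \cite{Bezdek} lowered this number to 18 and Reshetov \cite{Reshetov} to 14, and Dawson \cite{Dawson} found monostable simplices in high dimensions.

Three questions were left open in \cite{CG}; see also \cite[Problem B12]{CFG}. The third reads:
\begin{quote}
\emph{Which convex bodies can be uniformly approximated by monostable polyhedra? Is the ball one of them?}
\end{quote}
There are two difficulties. A fine polyhedral approximation typically breaks one equilibrium into a whole flock of equilibria \cite{DLS12}. Moreover, cutting away the unwanted stable faces displaces the center of mass, and this can create new ones.

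For smooth bodies, V\'arkonyi and Domokos \cite{VD} constructed the g\"omb\"oc, which has a single stable and a single unstable point, and showed how small truncations add further equilibria. Domokos, L\'angi and Szab\'o \cite{DLS16} used truncations to realize all Morse--Smale complexes on the 2-sphere. Domokos, Holmes and L\'angi \cite{DHL} realized bifurcations between such complexes in two steps. They first design a family of local truncations while measuring all distances from a fixed point. They then add an auxiliary truncation that brings the center of mass back to this point. We adopt this scheme.

The closest earlier work is that of L\'angi \cite{Langi}, who answered the first two questions of \cite{CG} and the second half of the third. To our knowledge the first half of the third has remained open.

\subsection{Definitions and main results}

Throughout, $d\ge3$, $B$ is the closed unit ball of $\R^d$, $o$ is its center and $\Sp$ is its boundary. A convex body is a compact convex set with interior points. All bodies are homogeneous, and limits are taken in the Hausdorff metric.

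\begin{defn}
Let $P$ be a polytope with $o$ in its interior. The \emph{foot} of the hyperplane $\ip xu=r$, where $u\in\Sp$ and $r>0$, is the point $ru$. A facet of $P$ is \emph{$o$-stable} if its relative interior contains the foot of its hyperplane. When $o$ is the center of mass of $P$, such a facet is called \emph{stable}.
\end{defn}

\begin{defn}
The \emph{height function} of a convex body $K$ with center of mass $c$ is
\[
h(u)=\max_{x\in K}\ip{x-c}u,\qquad u\in\Sp .
\]
A \emph{pit} of $K$ is a connected component of a sublevel set $\{h\le\tau\}$ on which $h$ is identically equal to $\tau$.
\end{defn}

Thus $h(u)$ is the height of $c$ when $K$ is placed on a horizontal plane with $u$ pointing down. A strict local minimum of $h$ is a pit, and so is a closed level valley. A flat terrace from which one can descend is not a pit. We can now state the earlier and the new results. The former, proved in \cite{Langi}, is not used below.

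\begin{thm}[L\'angi]\label{thm:old}
In $\R^3$, every smooth convex body with nondegenerate equilibria is a limit of polyhedra with the same numbers of stable and unstable points. The ball is a limit of monostable polyhedra.
\end{thm}

Our first result answers the question of Conway and Guy.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $S\ge1$. A convex body $K\subset\R^d$ is a limit of polytopes with exactly $S$ stable facets if and only if it has at most $S$ pits. In particular, $K$ is a limit of monostable polytopes if and only if all nonempty sublevel sets of its height function are connected.
\end{thm}

The theorem fails in the plane, where the disk has one pit but no polygon is monostable. Our second result makes the approximation of the ball quantitative. Let $N_d(\eps)$ be the least number of facets of a monostable polytope within Hausdorff distance $\eps$ of $B$.

\begin{thm}\label{thm:count}
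As $\eps\to0$,
\[
N_3(\eps)\asymp\frac1\eps\log^2\frac1\eps,\qquad N_d(\eps)\asymp\eps^{-(d-1)/2}\quad(d\ge4),
\]
where the implied constants depend only on $d$.
\end{thm}

Without monostability the order is $\eps^{-(d-1)/2}$ in every dimension \cite{Dudley}. So monostability costs only a constant factor when $d\ge4$, but an unbounded one when $d=3$.

\subsection{Sketch of proof}

A truncating hyperplane creates no stable facet if its foot is cut off by another hyperplane. In Section~\ref{sec:comb} we arrange truncations in trees, so that every foot is cut off by the parent hyperplane and only the roots can be stable. Each branch is a version of Conway's spiral \cite{CG,DK}. This solves the problem relative to a fixed point.

It remains to keep the center of mass at that point. In \cite{DHL} the auxiliary truncation is applied to a spherical patch prepared in advance. An arbitrary body need not contain such a patch, and preparing one would itself move the center of mass. In Section~\ref{sec:analytic} we prove an alternative that replaces this step. Either $K$ already shares a patch with its inscribed ball about the center of mass, or harmless modifications can push the center of mass in every direction.

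In Section~\ref{sec:geom} we turn either case into a $d$-parameter family of polytopes, and show that one member has its center of mass at the reference point. In Section~\ref{sec:count} we prove Theorem~\ref{thm:count} by estimating the size of the trees. Section~\ref{sec:summary} contains examples and open questions.

\section{Combinatorial part}\label{sec:comb}

For a positive continuous function $f$ on $\Sp$, let
\[
[f]=\{x\in\R^d:\ip xu\le f(u)\text{ for all }u\in\Sp\}.
\]

\begin{defn}
A \emph{spherical forest} $T$ is a finite rooted forest with a position $u_v\in\Sp$ assigned to each node $v$. We require that if $v$ is not a root, then the angle $\theta_v$ between $u_v$ and the position of its parent $v'$ lies in $(0,1]$. The \emph{energy} $\sigma(v)$ is the sum of the squares of these angles along the path from $v$ to its root. Given $f$, we put
\begin{gather*}
r_v=e^{\sigma(v)}\max\{f(u_w):w\text{ is on the path from $v$ to its root}\},\\
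P(T,f)=\{x:\ip x{u_v}\le r_v\text{ for all nodes }v\}.
\end{gather*}
\end{defn}

Different nodes may have the same position. For a root $v$ we have $r_v=f(u_v)$.

\begin{lem}[Combinatorial Lemma]\label{lem:comb}
\leavevmode
\begin{itemize}
\item[(i)] We have $[f]\subseteq P(T,f)$. If $v$ is not a root, then $r_vu_v\notin P(T,f)$.
\item[(ii)] Let $P$ be a polytope with exactly one $o$-stable facet. Write its facet hyperplanes as $\ip x{u_v}=r_v$. Then the facets are the nodes of a rooted tree in which
\[
r_v\cos\theta_v\ge r_{v'}
\]
for every non-root $v$, where $\theta_v\in(0,\pi/2)$ is the angle between $u_v$ and $u_{v'}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The inclusion follows from $r_v\ge f(u_v)$. By definition, $r_v\ge e^{\theta_v^2}r_{v'}$. For $0<\theta\le1$ we have $e^{\theta^2}\cos\theta>(1+\theta^2)(1-\theta^2/2)\ge1$. Hence
\[
\ip{r_vu_v}{u_{v'}}=r_v\cos\theta_v>r_{v'} .
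\]

(ii) If the facet $v$ is not $o$-stable, then some other facet $v'$ satisfies $\ip{r_vu_v}{u_{v'}}\ge r_{v'}$. Choose one such facet as the parent of $v$. Then $0<r_{v'}<r_v$, so there are no cycles, and every chain of parents ends at the $o$-stable facet.
\end{proof}

We need one forest that works for a whole family of functions.

\begin{defn}
Let $f_y$, $y\in B$, be positive functions on $\Sp$, jointly continuous in both variables. The family \emph{drains} to $z_1,\dots,z_s\in\Sp$ if the following holds. For every $u\in\Sp$ and $\eta>0$ there is a piecewise smooth path from $u$ to some $z_j$ on which $f_y\le f_y(u)+\eta$ for all $y\in B$.
\end{defn}

\begin{lem}\label{lem:approx}
Suppose that $f_y$ drains to $z_1,\dots,z_s$, and let $\delta>0$. Then there is a spherical forest $T$ with $s$ roots, placed at $z_1,\dots,z_s$, such that
\[
[f_y]\subseteq P(T,f_y)\subseteq(1+\delta)[f_y]\qquad\text{for all }y\in B.
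\]
The polytope $P(T,f_y)$ depends continuously on $y$.
\end{lem}

\begin{proof}
Take a small $\eta>0$ and a finite $\eta$-dense set $\mathcal N\subset\Sp$. For each $u\in\mathcal N$ choose a path as in the definition. It has finite length, so we can subdivide it into steps whose squared angles have sum at most $\eta$. Delete steps of angle zero, and let $T$ be the union of these chains, glued only at the roots.

Every $x\in P(T,f_y)$ then satisfies
\[
\ip xu\le e^\eta(f_y(u)+\eta)\qquad(u\in\mathcal N).
\]
Choosing $u$ within $\eta$ of $x/|x|$ gives $|x|\le C$, with $C$ independent of $y$ and of small $\eta$. Now let $w\in\Sp$ be arbitrary and choose $u$ within $\eta$ of $w$. By uniform continuity,
\[
\ip xw\le e^\eta(f_y(u)+\eta)+C\eta\le(1+\delta)f_y(w)
\]
once $\eta$ is small enough. This is the second inclusion, and the first is Lemma~\ref{lem:comb}(i). Continuity holds because the normals are fixed and the numbers $r_v$ are positive and continuous in $y$.
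\end{proof}

\section{Analytic part}\label{sec:analytic}

From now on the center of mass of $K$ is $o$, so that $h$ is the support function of $K$ and $K=[h]$. Let $\rho$ be the radial function of $K$, and let
\[
F(u)=\{x\in K:\ip xu=h(u)\}.
\]
We use two standard facts \cite[Sections 1.7 and 2.2]{Schneider}.
\begin{itemize}
\item At almost every $u\in\Sp$ the Lipschitz function $h$ is differentiable. At a point of differentiability $F(u)$ is a single point $x$, and the spherical gradient of $h$ is $x-h(u)u$.
\item For almost every $w\in\Sp$, the body $K$ has a unique outer unit normal $\nu(w)$ at the point $\rho(w)w$.
\end{itemize}

We first relate pits to stable facets and to paths.

\begin{lem}\label{lem:pits}
\leavevmode
\begin{itemize}
\item[(i)] Distinct pits $\Pi_1,\dots,\Pi_s$ of $K$ have pairwise disjoint open neighborhoods $U_1,\dots,U_s$ with the following property. Every polytope sufficiently close to $K$ has, for each $j$, a stable facet with outer normal in $U_j$.
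\item[(ii)] Every component of a sublevel set of $h$ contains a pit.
\item[(iii)] If $\Pi_1,\dots,\Pi_s$ are all the pits and $z_j\in\Pi_j$, then the constant family $h$ drains to $z_1,\dots,z_s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Distinct pits are disjoint compact sets. Let $\tau_j$ be the value of $h$ on $\Pi_j$. A component of a compact set has arbitrarily small relatively open and closed neighborhoods in that set. Applying this to $\{h\le\tau_j\}$, we find disjoint open sets $U_j\supseteq\Pi_j$ with $h>\tau_j$ on $\partial U_j$.

If $P$ is close to $K$, its height function $h_P$ is uniformly close to $h$. Hence $h_P$ has a local minimum at some $u\in U_j$. Translate $P$ so that its center of mass is $o$, and let $F$ be its face with outer normal $u$.

Suppose that $F$ is not a stable facet. Then there is a unit vector $e\perp u$ with $\ip xe\le0$ on $F$. For small $\theta>0$, the maximum of $\ip x{u\cos\theta+e\sin\theta}$ over $P$ is attained at a vertex of $F$. It is therefore at most $h_P(u)\cos\theta<h_P(u)$, a contradiction.

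(ii) Let $\tau$ be the minimum of $h$ on the component. The component of $\{h\le\tau\}$ through a point where this minimum is attained lies in the given component, and it is a pit.

(iii) By (ii), the component of $\{h\le h(u)\}$ containing $u$ contains some $z_j$. So $u$ and $z_j$ lie in the same component of the open set $\{h<h(u)+\eta\}$, and can be joined there by a piecewise smooth path.
\end{proof}

For a convex body $L$ with $o$ in its interior and radial function $\rho_L$, let
\begin{equation}\label{eq:moment}
m(L)=\int_Lx\,dx=\frac1{d+1}\int_\Sp\rho_L(w)^{d+1}w\,dw .
\end{equation}
The center of mass of $L$ is $o$ exactly when $m(L)=0$. For $\psi\in C(\Sp)$ put
\[
M(\psi)=\int_\Sp\psi(\nu(w))\,\rho(w)^{d+1}w\,dw .
\]
The next lemma is a form of Aleksandrov's variational formula. Its proof uses the pointwise variation of the radial function, as in \cite{HLYZ}.

\begin{lem}\label{lem:var}
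As $t\to0^+$, we have $m([he^{t\psi}])=tM(\psi)+o(t)$, uniformly for $\psi$ in compact subsets of $C(\Sp)$.
\end{lem}

\begin{proof}
The radial function of $[he^{t\psi}]$ is
\[
\rho_t(w)=\min\Big\{\frac{h(u)e^{t\psi(u)}}{\ip uw}:u\in\Sp,\ \ip uw>0\Big\}.
\]
For $t=0$ the minimizers are the outer normals at $\rho(w)w$. If $\nu(w)$ is unique, then any minimizers $u_t$ converge to it, and
\[
t\psi(u_t)\le\log\frac{\rho_t(w)}{\rho(w)}\le t\psi(\nu(w)).
\]
So the right derivative of $\log\rho_t(w)$ at $t=0$ is $\psi(\nu(w))$.

Replacing $\psi$ by $\psi'$ changes $\log\rho_t$ by at most $t\|\psi-\psi'\|_\infty$. With $\psi'=0$ this justifies differentiating \eqref{eq:moment} under the integral sign. For general $\psi'$ it gives the uniformity. Finally, $m(K)=0$.
\end{proof}

There are two natural ways to move the center of mass without creating pits. One is to replace $h$ by an increasing function of $h$. The other is to cut off a small cap by a hyperplane whose foot lies outside the body.

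\begin{defn}
A point $x\in\partial K$ is \emph{free} if there is a $u\in\Sp$ with $F(u)=\{x\}$ and $x\ne h(u)u$.
\end{defn}

For such a $u$ we have $h(u)u\notin K$, since otherwise this point would belong to $F(u)$. In particular, $h(u)>\min h$.

\begin{lem}\label{lem:alt}
At least one of the following holds.
\begin{itemize}
\item[(A)] The function $h$ equals its minimum on a nonempty open subset of $\Sp$.
\item[(B)] Every vector in $\R^d$ can be written as a finite sum
\[
M(\varphi\circ h)-\sum_ia_ix_i
\]
with $\varphi\in C^1(\R)$, numbers $a_i\ge0$ and free points $x_i$.
\end{itemize}
\end{lem}

\begin{proof}
The vectors of the form in (B) make up a convex cone. If (B) fails, this cone lies in a half-space $\{\ip\cdot e\ge0\}$ with $e\in\Sp$. Since $M(\varphi\circ h)$ is linear in $\varphi$, it follows that
\begin{equation}\label{eq:sep}
\ip xe\le0\ \text{ for all free }x,\qquad\ip{M(\varphi\circ h)}e=0\ \text{ for all }\varphi .
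\end{equation}
Consider the open set
\[
D=\{u\in\Sp:\ip xe>0\text{ for all }x\in F(u)\}.
\]
It contains $e$.

Suppose that $x\in F(u)$ and $\ip xe>0$. Then $u\ne-e$. For $\lambda>0$ put $u_\lambda=(u+\lambda e)/|u+\lambda e|$. If $x'\in F(u_\lambda)$, then adding the inequalities $\ip{x'-x}{u+\lambda e}\ge0$ and $\ip{x-x'}u\ge0$ gives $\ip{x'}e\ge\ip xe>0$. Therefore
\begin{equation}\label{eq:star}
u_\lambda\in D\quad\text{for all }\lambda>0 .
\end{equation}
In particular every point of $D$ can be joined to $e$ within $D$, so $D$ is connected.

At almost every $u\in D$, the function $h$ is differentiable and $F(u)$ is a single point. This point is not free, by \eqref{eq:sep}, so the spherical gradient of $h$ vanishes at $u$. Hence $h$ equals a constant $R$ on $D$. Letting $\lambda\to0$ in \eqref{eq:star}, we see that $h(u)=R$ for every outer normal $u$ at every boundary point $x$ with $\ip xe>0$.

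Now take $\varphi(\tau)=(\tau-R)^2$ in \eqref{eq:sep}:
\[
\int_\Sp\big(h(\nu(w))-R\big)^2\rho(w)^{d+1}\ip we\,dw=0 .
\]
The integrand vanishes where $\ip we>0$ and is nonpositive elsewhere. So $h(\nu(w))=R$ for almost every $w$. For these $w$,
\[
\rho(w)\ge\ip{\rho(w)w}{\nu(w)}=R .
\]
By continuity $K\supseteq RB$. Thus $h\ge R$ everywhere and $h=R$ on $D$, which is (A).
\end{proof}

\section{Geometrical part}\label{sec:geom}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:pits}(i), a body with more than $S$ pits is not a limit of polytopes with $S$ stable facets. By Lemma~\ref{lem:pits}(ii), a body with one pit has connected sublevel sets. Conversely, if all sublevel sets are connected, then the set where $h$ is minimal is the only pit.

It remains to approximate a body $K$ whose pits are $\Pi_1,\dots,\Pi_s$, with $s\le S$. Let $U_1,\dots,U_s$ be as in Lemma~\ref{lem:pits}(i). We first construct a family of polytopes with at most $S$ facets that are $o$-stable. We then select a member whose center of mass is $o$.

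\subsection{Truncations with a fixed reference point}\label{ss:one}

The following lemma supplies the parameters of the family.

\begin{lem}\label{lem:family}
After renumbering the pits, there exist
\begin{itemize}
\item points $z_j\in\Pi_j$, $1\le j\le s$,
\item distinct free points $x_1,\dots,x_k$, where $k\ge0$,
\item continuous functions $a_1,\dots,a_k\colon B\to[0,\infty)$, and
\item a continuous map $y\mapsto\psi_y$ from $B$ to $C(\Sp)$,
\end{itemize}
such that
\begin{equation}\label{eq:right}
M(\psi_y)-\sum_{i=1}^ka_i(y)x_i=y\qquad(y\in B).
\end{equation}
Moreover, for every sufficiently small $t>0$, the family $f_y=he^{t\psi_y}$ drains to $z_1,\dots,z_s$, and each $f_y$ attains its minimum at $z_1$.
\end{lem}

\begin{proof}
We distinguish the two cases of Lemma~\ref{lem:alt}.

\emph{Case A.} Let $h=R=\min h$ on an open spherical cap $\Omega$ smaller than a hemisphere. This cap lies in a pit, which we call $\Pi_1$. For $u\in\Omega$ we have $F(u)=\{Ru\}$, and the normal at $Ru$ is unique because $K\supseteq RB$. So $\nu(w)\in\Omega$ exactly when $w\in\Omega$, and then $\nu(w)=w$ and $\rho(w)=R$.

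Choose linearly independent $p_1,\dots,p_d\in\Omega$. Let $p_0=\beta(p_1+\dots+p_d)\in\Omega$, with $\beta>0$, be their normalized sum. Take congruent, pairwise disjoint closed caps $C_0,\dots,C_d\subset\Omega$ centered at these points, and put
\[
\chi_i(u)=\operatorname{dist}(u,\Sp\setminus C_i).
\]
By rotational symmetry, $M(\chi_i)=\kappa p_i$ for one constant $\kappa>0$. Writing $y=\sum_iy_ip_i$, define
\begin{equation}\label{eq:psi}
\psi_y=\sum_{i=1}^d\Big(\Lambda\beta+\frac{y_i}\kappa\Big)\chi_i-\Lambda\chi_0 ,
\end{equation}
with $\Lambda$ so large that all the coefficients in parentheses are positive for $y\in B$. Then $M(\psi_y)=y$, which is \eqref{eq:right} with $k=0$. Set $z_1=p_0$ and choose the other $z_j\in\Pi_j$ arbitrarily.

The function $f_y$ has a well on $C_0$ with lowest point $z_1$ and a hill on each of $C_1,\dots,C_d$. It equals $h$ elsewhere. So its minimum is at $z_1$. The paths required for draining are as follows.
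\begin{itemize}
\item From a point of $C_0$, go along the radius to $z_1$.
\item From a point $u$ outside the interiors of all the caps, take the path of Lemma~\ref{lem:pits}(iii). For $i=1,\dots,d$ in turn, replace its part between the first and last contact with $C_i$ by an arc in $\partial C_i$. This is possible because $\partial C_i$ is connected when $d\ge3$. On the new path $f_y\le h\le h(u)+\eta=f_y(u)+\eta$.
\item From an interior point of $C_i$ with $i\ge1$, go radially to $\partial C_i$ and continue as in the previous case.
\end{itemize}

\emph{Case B.} Write each of the $2d$ vectors $\pm e_1,\dots,\pm e_d$, where $e_1,\dots,e_d$ is the standard basis, in the form (B). Combine these representations using the positive and negative parts of the coordinates of $y$. This gives \eqref{eq:right} with $\psi_y=\varphi_y\circ h$, where $\varphi_y$ varies continuously in a finite-dimensional space of $C^1$ functions.

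For small $t$ the maps $\tau\mapsto\tau e^{t\varphi_y(\tau)}$ are increasing and 2-Lipschitz on the range of $h$, for all $y\in B$. Let $\Pi_1$ be a pit on which $h$ is minimal, and choose any $z_j\in\Pi_j$. The remaining assertions follow from Lemma~\ref{lem:pits}(iii).
\end{proof}

Fix a small $t>0$ and let $L_y=[f_y]$. We next make the auxiliary truncations. For each $i$ choose $u_i$ with $F(u_i)=\{x_i\}$ and $x_i\ne h(u_i)u_i$. Let $c_i(y)$ be the level at which
\[
\operatorname{vol}\{x\in L_y:\ip x{u_i}\ge c_i(y)\}=t\,a_i(y).
\]
If $a_i(y)=0$, we take the level of the supporting hyperplane. Then $c_i$ is continuous in $y$. Put
\[
K_y=\{x\in L_y:\ip x{u_i}\le c_i(y)\text{ for }i=1,\dots,k\}.
\]

As $t\to0$, uniformly in $y$, the bodies $L_y$ and $K_y$ tend to $K$ and $c_i(y)\to h(u_i)$. Hence the $i$th removed cap shrinks to $F(u_i)=\{x_i\}$. For small $t$ the caps are therefore pairwise disjoint. Since $h(u_i)u_i\notin K$ and $h(u_i)>\min h$, we also have
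\begin{equation}\label{eq:cuts}
c_i(y)u_i\notin(1+\delta)L_y,\qquad c_i(y)>f_y(z_1)
\end{equation}
for all $y\in B$, provided that $t$ and $\delta>0$ are small.

Let $T$ be the forest given by Lemma~\ref{lem:approx} for this $\delta$. Choose $S-s$ distinct points $z'_l\in U_1\setminus\{z_1\}$ so close to $z_1$ that
\[
f_y(z_1)\ge(1-\delta)f_y(z'_l)\qquad(y\in B).
\]
Define $P_y$ as the intersection of $P(T,f_y)$ with the half-spaces
\[
\ip x{u_i}\le c_i(y)\quad(1\le i\le k),\qquad\ip x{z'_l}\le f_y(z_1)\quad(1\le l\le S-s).
\]
The polytope $P_y$ depends continuously on $y$, and
\begin{equation}\label{eq:sandwich}
(1-\delta)K_y\subseteq P_y\subseteq(1+\delta)K_y .
\end{equation}

Every facet of $P_y$ lies in one of the defining hyperplanes. The feet of the hyperplanes of non-root nodes lie outside $P_y$ by Lemma~\ref{lem:comb}(i). So do the feet of the $k$ auxiliary hyperplanes, by \eqref{eq:cuts}. This leaves $s+(S-s)$ hyperplanes, so $P_y$ has at most $S$ facets that are $o$-stable.

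The $S-s+1$ hyperplanes with normals $z_1$ and $z'_l$ are at distance $f_y(z_1)=\min f_y$ from $o$. Each of the other defining hyperplanes is either strictly farther from $o$, or equally far with a different normal. The foot of each of these $S-s+1$ hyperplanes therefore satisfies all the other inequalities strictly. Thus $P_y$ has at least $S-s+1$ facets that are $o$-stable and have normals in $U_1$.

\subsection{Returning the center of mass to the reference point}\label{ss:two}

The $i$th removed cap has volume $ta_i(y)$ and shrinks to $x_i$. By Lemma~\ref{lem:var} and \eqref{eq:right},
\[
m(K_y)=tM(\psi_y)-t\sum_ia_i(y)x_i+o(t)=ty+o(t)
\]
uniformly in $y\in B$. First choose $t$ so small that $|m(K_y)-ty|\le t/2$ and every $K_y$ is as close to $K$ as we wish. Then choose $\delta$ so small that \eqref{eq:sandwich} gives $|m(P_y)-m(K_y)|\le t/2$ and every $P_y$ is also close to $K$. The continuous map
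\begin{equation}\label{eq:brouwer}
y\longmapsto y-\frac{m(P_y)}t
\end{equation}
now sends $B$ into itself. By Brouwer's theorem it has a fixed point $y$, and there $m(P_y)=0$.

For this $y$, the $o$-stable facets of $P_y$ are its stable facets. There are at most $S$ of them, and at least $S-s+1$ have normals in $U_1$. By Lemma~\ref{lem:pits}(i), each of $U_2,\dots,U_s$ contains the normal of another one. So there are exactly $S$, and Theorem~\ref{thm:main} is proved. \qed

\section{Quantitative part}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. The letters $c$ and $C$ denote positive constants depending only on $d$, and $\eps$ is small.

\subsection{The lower bound}

Let $P$ be a monostable polytope with $N$ facets, within distance $\eps$ of $B$. Its center of mass is within $C\eps$ of $o$. After a translation we may assume that the center of mass is $o$ and that
\[
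(1-C\eps)B\subseteq P\subseteq(1+C\eps)B .
\]
All facet distances $r_v$ are then within $C\eps$ of $1$. If the ray in direction $w$ meets the facet $v$, then $\ip{u_v}w=r_v/\rho_P(w)\ge1-C\eps$. So the facet normals are $C\sqrt\eps$-dense in $\Sp$, and $N\ge c\eps^{-(d-1)/2}$. This is the lower bound for $d\ge4$.

Let $d=3$, and take the tree of Lemma~\ref{lem:comb}(ii). We have
\[
r_v-r_{v'}\ge r_v(1-\cos\theta_v)\ge c\theta_v^2,
\]
so the sum of the $\theta_v^2$ along any path to the root is at most $C\eps$.

Let $\mathcal L$ be a maximal $\sqrt\eps$-separated set of facet normals. It is $C\sqrt\eps$-dense, so $|\mathcal L|\ge c/\eps$. Consequently a cap of radius $\varrho\ge\sqrt\eps$ contains at most a fraction $C\varrho^2$ of $\mathcal L$.

Let $\mu_v$ be the fraction of the points of $\mathcal L$ whose path to the root uses the edge from $v$ to $v'$. Averaging over $\mathcal L$ gives $\sum_v\theta_v^2\mu_v\le C\eps$. By the Cauchy--Schwarz inequality,
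\begin{equation}\label{eq:cs}
E^2\le CN\eps,\qquad\text{where }E=\sum_v\theta_v\sqrt{\mu_v}.
\end{equation}
The quantity $E$ is the cost of a branched transport network with exponent $1/2$. This exponent is known to be critical in two dimensions \cite{Xia,BCM}. We prove directly the estimate that we need, namely $E\ge c\log(1/\eps)$.

For $\tau>0$ put
\[
L(\tau)=\sum_{\mu_v>\tau}\theta_v,\qquad\ell(\tau)=\sum_{\mu_v\le\tau}\theta_v\mu_v .
\]
Integrating term by term, we get
\begin{equation}\label{eq:E}
E=\int_0^\infty\frac{L(\tau)}{2\sqrt\tau}\,d\tau=\int_0^\infty\frac{\ell(\tau)}{2\tau^{3/2}}\,d\tau .
\end{equation}

The weights $\mu_v$ do not decrease toward the root. So the root and the edges with $\mu_v>\tau$ form a subtree. Drawn with great circle arcs, it is a connected set $\Gamma_\tau\subset\Sp$ of length at most $L(\tau)$. The number $\ell(\tau)$ is the average length that a point of $\mathcal L$ travels before its path joins this subtree. Hence it is at least the average distance from $\mathcal L$ to $\Gamma_\tau$.

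Let $\eps\le\tau\le1$. The set $\Gamma_\tau$ is traversed by a closed walk of length at most $2L(\tau)$, so it is covered by at most $2L(\tau)/\sqrt\tau+1$ caps of radius $\sqrt\tau$. The fraction of $\mathcal L$ within distance $\sqrt\tau$ of $\Gamma_\tau$ is therefore at most
\[
C\big(L(\tau)\sqrt\tau+\tau\big).
\]
It follows that there is a constant $c_0\in(0,1/2)$ with the following property. If $\eps\le\tau\le c_0$, then either $L(\tau)\sqrt\tau\ge c_0$, or this fraction is at most $1/2$. In the second case $\ell(\tau)\ge\sqrt\tau/2$. Adding the two formulas in \eqref{eq:E}, we obtain
\[
4E\ge\int_\eps^{c_0}\Big(L(\tau)\sqrt\tau+\frac{\ell(\tau)}{\sqrt\tau}\Big)\frac{d\tau}\tau\ge c_0\log\frac{c_0}\eps .
\]
Together with \eqref{eq:cs}, this gives $N\ge c\eps^{-1}\log^2(1/\eps)$.

\subsection{The upper bound}

We use Case A of Lemma~\ref{lem:family} for $K=B$, with a fixed choice of caps. The functions $\psi_y$ in \eqref{eq:psi} are bounded by $C$, are $C$-Lipschitz, and satisfy
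\[
\int_\Sp\psi_y(w)w\,dw=y .
\]
Since $h$ is constant, the paths in that proof join each $u\in\Sp$ to $p_0$ in such a way that $\psi_y\le\psi_y(u)$ on the whole path, for all $y$.

Let $A\ge2$ be a constant to be chosen later. The constants $C$ below do not depend on $A$, while $C_A$ may. Put
\[
t=A\eps,\qquad f_y=e^{t\psi_y},\qquad j_0=\lceil\log_2A\rceil,\qquad J=\lceil\log_2\eps^{-1/2}\rceil .
\]
Assume that $\eps$ is so small that $\eps\le A^{-2}$ and $J>j_0$. For $j_0\le j\le J$ let $\mathcal N_j$ be a maximal $2^{-j}$-separated subset of $\Sp$. Then $|\mathcal N_j|\le C2^{(d-1)j}$.

We build a tree $T$ rooted at $p_0$. Join each point of $\mathcal N_{j_0}$ to $p_0$ by one of the paths just described, subdivided so that its energy is at most $\eps$. These paths do not depend on $\eps$, so this takes at most $C_A/\eps$ nodes in all.

For $j>j_0$, join each point of $\mathcal N_j$ to a nearest point of $\mathcal N_{j-1}$ by a great circle arc. This arc has length at most $2^{1-j}$. Contract it if its length is zero, and otherwise divide it into $n_j$ equal steps, where
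\[
n_j=\lceil4^{-j}J/\eps\rceil\quad(d=3),\qquad n_j=\lceil2^{5(J-j)/2}\rceil\quad(d\ge4).
\]
The energy of such an arc is at most $4^{1-j}/n_j$. This is at most $4\eps/J$ if $d=3$, and at most $4\eps\,2^{-(J-j)/2}$ if $d\ge4$. In both cases $\sigma(v)\le C\eps$ for every node $v$.

The number of nodes on these arcs is at most $C\sum_j2^{(d-1)j}n_j$. For $d=3$ this is at most $CJ^2/\eps$. For $d\ge4$ it is at most
\[
C\,2^{(d-1)J}\sum_{j\le J}2^{-(d-7/2)(J-j)}\le C\eps^{-(d-1)/2}.
\]
So the size of $T$ has the order claimed in Theorem~\ref{thm:count}.

Let $P_y=P(T,f_y)$. We estimate its radial function. The path from a point $u\in\mathcal N_J$ reaches $\mathcal N_{j_0}$ after a length of at most $2/A$. Along this part $t\psi_y$ changes by at most $C\eps$, and afterwards it never exceeds its value at the end of this part. The node at $u$ therefore has $r_v\le f_y(u)e^{C\eps}$. Given $w\in\Sp$, choose $u\in\mathcal N_J$ within $\sqrt\eps$ of $w$. Then
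\[
\rho_{P_y}(w)\le\frac{f_y(u)e^{C\eps}}{\ip uw}\le f_y(w)\,e^{C\eps+Ct\sqrt\eps}.
\]
In the other direction, $P_y\supseteq[f_y]$, and $1/\cos\theta\ge e^{\theta^2/2}$ for $0\le\theta<\pi/2$. Hence
\[
\rho_{P_y}(w)\ge f_y(w)\min_{\theta\ge0}e^{\theta^2/2-Ct\theta}\ge f_y(w)\,e^{-Ct^2}.
\]

Since $\eps\le A^{-2}$, both $t\sqrt\eps$ and $t^2$ are at most $\eps$. Thus
\[
|\log\rho_{P_y}-t\psi_y|\le C\eps,
\]
and \eqref{eq:moment} gives $|m(P_y)-ty|\le C\eps$. Choose $A$ larger than this last constant. Then the map \eqref{eq:brouwer} sends $B$ into itself, so some $P_y$ has its center of mass at $o$.

This polytope is monostable by Lemma~\ref{lem:comb}(i). It is within $C_A\eps$ of $B$, and it has at most as many facets as $T$ has nodes. Rescaling $\eps$ by a constant factor completes the proof of Theorem~\ref{thm:count}. \qed

\section{Summary}\label{sec:summary}

We have shown that in dimension at least three the pits of the height function are the only obstruction to approximation by polytopes with few stable facets. The constraint imposed by the center of mass, which excludes all monostable polygons, adds no further obstruction. The criterion is easy to apply.

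\begin{cor}
Let $d\ge3$.
\begin{itemize}
\item[(i)] An ellipsoid is a limit of monostable polytopes if and only if its two shortest semiaxes are equal.
\item[(ii)] If $Q$ is a centrally symmetric compact convex set of dimension at most $d-2$ and $r>0$, then $Q+rB$ is a limit of monostable polytopes.
\item[(iii)] A polytope is a limit of monostable polytopes only if it is itself monostable.
\end{itemize}
\end{cor}

\begin{proof}
In (i), let $W$ be the span of the shortest axes. In (ii), let $W$ be the orthogonal complement of the affine hull of $Q$. In both cases $h$ is minimal exactly on $W\cap\Sp$, and it does not increase along a shortest arc from any point to $W\cap\Sp$. So all sublevel sets are connected if and only if $\dim W\ge2$. For (iii), the normal of a stable facet is a strict local minimum of $h$, and hence a pit.
\end{proof}

Our trees give no control over unstable equilibria. Define a \emph{peak} as a component of a superlevel set $\{h\ge\tau\}$ on which $h\equiv\tau$. We expect that stable and unstable equilibria can be prescribed together.

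\begin{conj}
Let $d\ge3$ and $S,U\ge1$. A convex body is a limit of polytopes with $S$ stable facets and $U$ unstable vertices if and only if it has at most $S$ pits and at most $U$ peaks.
\end{conj}

For $S=U=1$ this would describe all limiting shapes of polyhedral g\"omb\"ocs. Theorem~\ref{thm:count} suggests a second question.

\begin{conj}
The limit of $\eps N_3(\eps)/\log^2(1/\eps)$ as $\eps\to0$ exists.
\end{conj}

\end{document}
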